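# Covering all but one element of an abelian group: a counting proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szegedy, and independently Lettl and Sun, determined how many cosets are needed to cover all but one element of a finite abelian group. Both proofs use characters and algebraic number theory. We give a half-page proof over the integers. Its only tools are Lagrange's theorem and the determinant of a companion matrix.

## 1. Introduction

For a positive integer $n=\prod p^{\alpha_p}$, put
$$\tau(n)=\sum_p \alpha_p\,(p-1).$$
The following is the main theorem of Szegedy's paper [6, Theorem 5 of the arXiv version].

**Theorem.** *Let $A$ be a finite abelian group. The least number of cosets of subgroups of $A$ whose union is $A\setminus\{0\}$ equals $\tau(|A|)$.*

### Previous work

The cyclic case follows from work of Znám [9]. For $A=(\mathbb Z/p)^n$, the theorem is the prime-field case of the theorem of Jamison [3] and Brouwer and Schrijver [1]. Gao and Geroldinger [2] studied the general problem in connection with zero-sum sequences. Sambale's recent paper [5] contains an elementary argument giving the lower bound $\log_2|G|$ in every finite group $G$. That bound equals $\tau(|G|)$ only for $2$-groups.

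I know of two proofs of the full theorem. Both attach a character to each coset. By comparing Fourier coefficients, they show that $|A|$ divides a product $\prod(1-\zeta_i)$ in the ring of algebraic integers, where the $\zeta_i\ne1$ are roots of unity.

* Szegedy [6] first reduces to $p$-groups and to subgroups with cyclic quotient. He finishes by computing Galois norms in a cyclotomic field.
* Lettl and Sun [4] avoid these reductions, and theirs is the simplest earlier proof known to me. They extend the $p$-adic valuations to $\overline{\mathbb Q}$ and quote the valuation of $1-\zeta$ from the theory of cyclotomic fields.

### What is new

The contribution of this note is a new proof of the lower bound. It replaces the character argument by a double count over $A^m$, based on one observation: the kernel of any homomorphism $A^m\to A^k$, with $m\ge k$, has order divisible by $|A|^{m-k}$.

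The proof needs no characters, algebraic integers, field norms or extensions of valuations. It does not use the structure theorem for abelian groups. It also makes no preliminary reduction: the group and the cosets are taken as given, and all primes are handled at once. Section 2 is the complete proof and relies on none of the references.

## 2. The proof

By definition, $\tau(uv)=\tau(u)+\tau(v)$. Hence $\tau(u)\le\tau(v)$ whenever $u\mid v$. Also $\tau(n)\le n-1$, by induction from the inequality $(u-1)+(v-1)\le uv-1$.

**Lemma.** *For all $n\ge2$ and $m\ge1$ there is an $n$-periodic function $g:\mathbb Z\to\mathbb Z$ such that the integer*
$$d=\sum_{j=0}^m(-1)^j\binom mj g(j)\tag{1}$$
*is positive and satisfies $\tau(d)\le m$.*

*Proof.* As $g$ varies, the sums in (1) form a subgroup of $\mathbb Z$. Let $d\ge0$ be its generator.

Let $T$ be the companion matrix of $1+X+\dots+X^{n-1}$. It is an integer matrix of size $n-1$ with $T^n=I$ and $\det(I-T)=n$. Each entry of $(I-T)^m=\sum_j(-1)^j\binom mjT^j$ is a sum of the form (1), and so is a multiple of $d$. Taking determinants gives $d^{\,n-1}\mid n^m$. Therefore $d>0$ and $(n-1)\tau(d)\le m\,\tau(n)\le m(n-1)$. ∎

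**Proof of the Theorem.** *Upper bound.* Take a chain of subgroups $0=A_0<A_1<\dots<A_r=A$ with prime indices $p_j=[A_j:A_{j-1}]$. Each set $A_j\setminus A_{j-1}$ is a union of $p_j-1$ cosets of $A_{j-1}$. This gives $\tau(|A|)$ cosets with union $A\setminus\{0\}$.

*Lower bound.* Suppose that $A\setminus\{0\}=\bigcup_{i=1}^k(a_i+H_i)$, and fix $m>k$. Since $a_i\notin H_i$, the order $n_i$ of $a_i$ modulo $H_i$ is at least $2$. Let $g_i$ and $d_i$ be given by the Lemma for $n_i$ and $m$. Define $f_i:A\to\mathbb Z$ to be $g_i(j)$ on the coset $ja_i+H_i$ for each $j\in\mathbb Z$, and $0$ elsewhere. Thus $f_i$ is constant on every coset of $H_i$.

For $x=(x_1,\dots,x_m)\in A^m$ and $J\subseteq\{1,\dots,m\}$, write $x_J=\sum_{j\in J}x_j$. Put
$$w_i(x)=\sum_{J\subseteq\{1,\dots,m\}}(-1)^{|J|}\,f_i\bigl(|J|a_i-x_J\bigr).$$
Then $w_i(0)=d_i$ by (1). If some coordinate $x_j$ lies in $a_i+H_i$, then $w_i(x)=0$, because the terms for $J$ and $J\cup\{j\}$ cancel whenever $j\notin J$. Every $x\ne0$ has a coordinate in one of the $k$ cosets, so $w_1\cdots w_k$ vanishes except at $0$. Summing over $A^m$ and expanding the product, we get
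$$d_1\cdots d_k=\sum_{x\in A^m}\prod_{i=1}^k w_i(x)
=\sum_{J_1,\dots,J_k}\pm\sum_{x\in A^m}\prod_{i=1}^k f_i\bigl(|J_i|a_i-x_{J_i}\bigr).\tag{2}$$

In each inner sum on the right, the summand is an integer that depends only on the image of $x$ under the homomorphism
$$A^m\to A^k,\qquad x\mapsto(x_{J_1},\dots,x_{J_k}).$$
So the inner sum is a multiple of the order of the kernel. By Lagrange's theorem the image has order dividing $|A|^k$, so the kernel has order divisible by $|A|^{m-k}$. Hence $|A|^{m-k}$ divides $d_1\cdots d_k$, and
$$(m-k)\,\tau(|A|)\le\tau(d_1)+\dots+\tau(d_k)\le km.$$
Dividing by $m$ and letting $m\to\infty$ gives $\tau(|A|)\le k$. ∎

## 3. Remarks

Nothing in this section is needed for the proof above.

**The determinant can also be replaced by counting.** Let $e$ be a positive integer dividing all the sums (1), and write $\Delta g(j)=g(j)-g(j+1)$. The sum (1) is $\Delta^mg(0)$. Since $g$ may be translated, $\Delta^m$ kills every function $\mathbb Z/n\to\mathbb Z/e$.

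The functions whose values sum to zero form a group $M$ of order $e^{n-1}$, and $\Delta M\subseteq M$. The kernel of $\Delta$ on $M$ consists of the constants $c$ with $nc=0$, so it has order $\gcd(n,e)$. Therefore each index in the chain
$$M\supseteq\Delta M\supseteq\dots\supseteq\Delta^mM=0$$
divides $n$, and $e^{n-1}\mid n^m$. This rules out $d=0$, and taking $e=d$ gives $d^{\,n-1}\mid n^m$ again. So Lagrange's theorem alone suffices for the whole argument.

**Multiple covers.** Lettl and Sun [4, Theorem 1.3] state their result in the following form. Suppose that $k$ cosets cover every element of $A$ at least $s$ times, and cover some element $a$ exactly $s$ times. Let $K$ be the intersection of the subgroups belonging to the $s$ cosets through $a$. Then
$$k\ge s+\tau([A:K]).$$

For finite $A$, the case to which they reduce, this follows from the Theorem by the argument of [6, Corollary 6]. Translate so that $a=0$. An element outside $K$ misses one of the $s$ cosets through $0$, so it lies in one of the other $k-s$ cosets. Add to these $k-s$ cosets a further $\tau(|K|)$ cosets with union $K\setminus\{0\}$. The Theorem gives $k-s+\tau(|K|)\ge\tau(|A|)$, as required.

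**Sources of the ideas.** The upper bound is the standard construction, as in [6]. Forming a product that vanishes everywhere except at one point is the usual first step of the polynomial method, and it is used in [1], [4] and [6]. Passing to $A^m$ to make a bounded loss negligible is the familiar tensor power trick.

I claim no novelty for the Lemma. The divisibility of the sums (1) is the subject of classical congruences of Fleck and Weisman [7]. Wilson [8] used those congruences to give an elementary proof of the Ax–Katz theorem over prime fields. The new step, to my knowledge, is the double count (2), which links these sums directly to an arbitrary coset cover.
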